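\documentclass[reqno,12pt]{amsart}

\parskip = \medskipamount
\usepackage{amssymb}
\usepackage[margin=1.3in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\grad}{\nabla}
\newcommand{\lap}{\Delta}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{rem}{Remark}

\begin{document}

\title{A Short Proof of the Weyl Law for the $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mazurowski proved that the counting function of the variational spectrum of $\lap_p$ on a closed Riemannian $n$-manifold $X$ satisfies
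\[
N(\lambda)\sim c\vol(X)\lambda^{n/p}.
\]
We derive this from a single inequality, which compares any two manifolds by means of a partition of unity. The proof uses neither joins nor the Neumann problem. It applies equally to the Krasnoselskii genus, and so it also settles Friedlander's conjecture on the existence of a Weyl law in its original form.
\end{abstract}

\maketitle

\section{Introduction}

By Weyl's theorem, the number of Laplace eigenvalues below $\lambda$ on a closed $n$-manifold or a smooth bounded domain $X$ is asymptotic to $c_n\vol(X)\lambda^{n/2}$. The traditional variational proof traps this number between two sums over small cubes. Dirichlet conditions on the cubes give the lower bound and Neumann conditions give the upper bound.

For the $p$-Laplacian $\lap_pu=\operatorname{div}(|\grad u|^{p-2}\grad u)$, min-max with the Krasnoselskii genus produces a sequence of eigenvalues \cite{AA}. Friedlander \cite{F} showed that their counting function has order $\lambda^{n/p}$ and conjectured an asymptotic formula. Min-max with the cohomological index also produces a sequence of eigenvalues \cite{PAO}, called the variational spectrum. For this sequence Mazurowski \cite{M} obtained the following result, of which we give a short proof.

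\begin{thmA}
For each $n\ge1$ and $1<p<\infty$ there is a constant $c=c(n,p)\in(0,\infty)$ such that the variational spectrum $(\lambda_k)$ of $\lap_p$ on any closed Riemannian $n$-manifold $X$ satisfies
\[
\#\{k:\,\lambda_k<\lambda\}\sim c\vol(X)\lambda^{n/p}\quad\text{as }\lambda\to\infty.
\]
\end{thmA}

The argument in \cite{M} keeps the two-sided plan. It proves a Dirichlet Weyl law for Euclidean domains, using an equivariant join in homology to show that the index is superadditive. It proves a Neumann Weyl law separately, using Sobolev extension operators to control the boundary layer. It then identifies the two constants and passes to manifolds.

We replace these four steps by one. Writing $N_X$ for the counting function, we show that any two manifolds $X$ and $Y$ of dimension $n$ satisfy
\[
\limsup_{\lambda\to\infty}\frac{N_X(\lambda)}{\vol(X)\lambda^{n/p}}\le\liminf_{\mu\to\infty}\frac{N_Y(\mu)}{\vol(Y)\mu^{n/p}}.
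\]
The case $Y=X$ shows that the limit exists, and exchanging $X$ and $Y$ shows that it is universal. To prove the inequality, we cut a function on $X$ into pieces supported in tiny cubes, magnify the pieces, and pack them into many copies of $Y$. In at least one copy the Rayleigh quotient is no worse than average, and subadditivity of the index finishes the proof.

The same argument covers the Dirichlet problem, and it never uses superadditivity. This has a further consequence. Bobkov \cite[Section 3]{B} adapted the Dirichlet part of \cite{M} to the cogenus. He pointed out that superadditivity does not seem to be known for the genus, and that Friedlander's original conjecture was still open. Our proof gives this case as well.

\begin{thmB}
For each $n\ge 1$ and $1<p<\infty$ there is a constant $c'=c'(n,p)\in(0,\infty)$ with the following property. Let $X$ be a closed Riemannian $n$-manifold, or a non-empty bounded open subset of $\R^n$ whose boundary has measure zero. Then the Krasnoselskii genus eigenvalues $(\lambda_k')$ of $\lap_p$ on $X$, with Dirichlet conditions in the second case, satisfy
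\[
\#\{k:\,\lambda'_k<\lambda\}\sim c'\vol(X)\lambda^{n/p}\quad\text{as }\lambda\to\infty.
\]
\end{thmB}

Several ingredients are borrowed. The use of subadditivity and cutoff functions to count non-linear eigenvalues comes from Gromov \cite{G}; see also \cite[Sections 7 and 9]{M}. Comparing a $\limsup$ with a $\liminf$ by packing cubes is the method of \cite{G} and of Liokumovich, Marques and Neves \cite{LMN}, who also cut a manifold into almost Euclidean pieces and reassemble them in Euclidean space. The cutting estimate \eqref{cut} is an $L^p$ version of the IMS localization formula \cite[Theorem 3.2]{CFKS}. What we add is to pack the pieces into copies of an arbitrary $Y$ \emph{before} applying subadditivity, so that one estimate gives both the upper and the lower bound.

\section{Preliminaries: The Index and the Variational Spectrum}

Fix $n\ge1$ and $1<p<\infty$. Throughout, $\|\cdot\|$ is the $L^p$ norm.

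A subset $A$ of a Banach space is called symmetric if $A=-A$ and $0\notin A$. Let $\overline A=A/\{\pm1\}$, and let $\omega\in H^1(\overline A;\Z_2)$ be the class of the double cover $A\to\overline A$ in Alexander-Spanier cohomology. The cohomological index of Fadell and Rabinowitz \cite{FR} is
\[
\ind(A)=\sup\{k\ge1:\,\omega^{k-1}\ne0\},\qquad \ind(\emptyset)=0.
\]
We use only the following standard properties (see \cite{FR} or \cite[Proposition 2.12]{PAO}).
\begin{enumerate}
\item[(I1)] If there is an odd continuous map $A\to B$, then $\ind(A)\le\ind(B)$.
\item[(I2)] If $A=A_1\cup A_2$ with $A_1,A_2$ symmetric and closed in $A$, then $\ind(A)\le\ind(A_1)+\ind(A_2)$.
\item[(I3)] $\ind(\R^d\setminus\{0\})=d$.
\end{enumerate}
Property (I1) is the naturality of $\omega$, and (I3) is read off from the cohomology ring of $\RP^{d-1}$. Property (I2) holds because a class that vanishes on a closed set vanishes on a neighborhood of it, and classes that vanish on two open sets covering $\overline A$ have zero cup product.

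It costs nothing to treat closed manifolds and the Dirichlet problem together.

\begin{defn}
A \emph{region} is a non-empty, relatively compact open subset $X$ of a Riemannian $n$-manifold $M$ without boundary, such that $\partial X$ has measure zero.
\end{defn}

Let $W^{1,p}_0(X)$ be the closure of $C^1_c(X)$ in the $W^{1,p}$ norm. Its elements are extended by zero outside $X$. A closed manifold is a region with $M=X$, and then $W^{1,p}_0(X)=W^{1,p}(X)$. The variational spectrum of a region $X$ is
\begin{equation}\label{minmax}
\lambda_k=\inf_{\ind(A)\ge k}\ \sup_{u\in A}\frac{\|\grad u\|^p}{\|u\|^p},
\end{equation}
where $A$ ranges over the symmetric subsets of $W^{1,p}_0(X)$. In \cite{M} the sets $A$ lie in the unit sphere. By (I1) and radial projection, this gives the same numbers.

Put $N_X(\lambda)=\#\{k:\,\lambda_k<\lambda\}$, and for $t>0$ define
\[
S_X(t)=\{u\in W^{1,p}_0(X):\,\|\grad u\|<t\|u\|\},\qquad \nu_X(t)=\ind(S_X(t)).
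\]
By \eqref{minmax} and (I1), $\lambda_k<t^p$ implies $\nu_X(t)\ge k$, which in turn implies $\lambda_k\le t^p$. Therefore
\begin{equation}\label{count}
\nu_X(\theta t)\le N_X(t^p)\le\nu_X(t)\qquad\text{for } 0<\theta<1,
\end{equation}
and it is enough to study $\nu_X$. Two familiar facts will keep the Weyl constant finite and positive.

\begin{lem}\label{basic}
{\rm(i)} For every region $X$ and every $t>0$, the number $\nu_X(t)$ is finite.

{\rm(ii)} The cube $C=(0,1)^n$ satisfies $\limsup_{t\to\infty}t^{-n}\nu_C(t)>0$.
\end{lem}

\begin{proof}
(i) By Rellich's theorem, $\Sigma=\{u\in S_X(t):\,\|u\|=1\}$ is totally bounded in $L^p$. Cover it by open $L^p$ balls of radius $1$ with centers $u_1,\dots,u_d\in\Sigma$, and choose linear functionals $\xi_j$ of norm one on $L^p$ with $\xi_j(u_j)=1$. The linear map $(\xi_1,\dots,\xi_d)$ has no zero on $\Sigma$, and hence none on $S_X(t)$. So $\nu_X(t)\le d$ by (I1) and (I3).

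(ii) Fix a non-zero $\psi\in C^1_c(C)$ and a number $\tau$ with $\psi\in S_C(\tau)$. Divide $C$ into $k^n$ equal cubes and place a rescaled copy of $\psi$ in each. The copies have disjoint supports, so every non-zero element of their span lies in $S_C(k\tau)$. Thus $\nu_C(k\tau)\ge k^n$ by (I1) and (I3).
\end{proof}

\section{Preliminaries: Almost Euclidean Cubes}

The only geometry we need is that a region can be packed, and also covered, by small cubes with little waste. Fix $1<a<2$. A diffeomorphism $f$ from an open subset of $\R^n$ onto an open subset of $M$ is an \emph{$a$-chart} if
\[
a^{-1}|v|\le|df(v)|\le a|v|
\]
for all tangent vectors $v$. Normal coordinates provide an $a$-chart around each point. An \emph{$h$-cube} is the image of an open Euclidean cube of side $h$ under an $a$-chart.

\begin{lem}\label{cubes}
Let $X\subset M$ be a region and let $1<a<2$. There is a constant $K=K(X,a,p)$ such that the following hold for all sufficiently small $h>0$.
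\begin{enumerate}
\item[(i)] $X$ contains at least $a^{-n-1}\vol(X)h^{-n}$ disjoint $h$-cubes.
\item[(ii)] There are $h$-cubes $Q_1,\dots,Q_m\subset M$ with $m\le a^{2n+1}\vol(X)h^{-n}$, and non-negative functions $\phi_i\in C^1(X)$, each vanishing outside a compact subset of $Q_i$, such that on $X$
\[
\sum_i\phi_i^p=1,\qquad \Big(\sum_i|\grad\phi_i|^p\Big)^{1/p}\le\frac Kh.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Choose $a$-charts $f_j\colon V_j\to M$, $1\le j\le J$, and open balls $B_j\Subset V_j$ whose images cover $X$. Define
\[
D_j=B_j\cap f_j^{-1}\Big(X\setminus\bigcup_{l<j}f_l(B_l)\Big).
\]
The sets $f_j(D_j)$ partition $X$, so
\[
a^{-n}\vol(X)\le\sum_j\vol(D_j)\le a^n\vol(X).
\]
Each $D_j$ is bounded and its boundary has measure zero. Hence, in the cubical grid of mesh $\delta\to0$, the number of closed cells contained in $D_j$ and the number that meet $D_j$ are both $(\vol(D_j)+o(1))\delta^{-n}$.

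For (i), let $\delta=h$ and take the images under $f_j$ of the interiors of the cells contained in $D_j$.

For (ii), let $\delta=h/a$ and enlarge each cell that meets $D_j$ to the concentric open cube of side $h$. For small $h$ these cubes lie in $V_j$. Let $Q_1,\dots,Q_m$ be all their images. Then $m$ obeys the stated bound, and since $a<2$ no point lies in more than $2^nJ$ of the $Q_i$. Rescaling one fixed bump function gives non-negative functions $\eta_i\in C^1_c(Q_i)$, equal to $1$ on the image of the original cell, with $|\grad\eta_i|\le K_0(n,a)/h$. Thus on $X$
\[
\sigma:=\Big(\sum_i\eta_i^p\Big)^{1/p}\ge1,\qquad G:=\Big(\sum_i|\grad\eta_i|^p\Big)^{1/p}\le\frac{(2^nJ)^{1/p}K_0}{h}.
\]
Set $\phi_i=\eta_i/\sigma$, so that $\sum_i\phi_i^p=1$. Since $\grad\sigma=\sum_i\phi_i^{p-1}\grad\eta_i$, H\"older's inequality gives $|\grad\sigma|\le G$. Hence $|\grad\phi_i|\le|\grad\eta_i|+\phi_iG$, and so $(\sum_i|\grad\phi_i|^p)^{1/p}\le2G$.
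\end{proof}

\section{The Comparison Inequality}

Let $X$ and $Y$ be regions, possibly in different manifolds. Topology enters their comparison only through the following pigeonhole argument.

\begin{lem}[Compare \cite{G} 3.2.A$_2$ and \cite{M} Proposition 7.2]\label{pigeon}
Let $s,t>0$, and let $T_1,\dots,T_q\colon W^{1,p}_0(X)\to W^{1,p}_0(Y)$ be bounded linear maps such that
\[
\sum_j\|\grad T_ju\|^p<s^p\sum_j\|T_ju\|^p\qquad\text{for all }u\in S_X(t).
\]
Then $\nu_X(t)\le q\,\nu_Y(s)$.
\end{lem}

\begin{proof}
The functions $e_j(u)=\|\grad T_ju\|^p-s^p\|T_ju\|^p$ are even and continuous. So the sets
\[
A_j=\{u\in S_X(t):\,e_j(u)=\min\nolimits_le_l(u)\}
\]
are symmetric and closed in $S_X(t)$, and they cover it. Since $\sum_le_l<0$ on $S_X(t)$, we have $e_j<0$ on $A_j$. That is, $T_j$ maps $A_j$ into $S_Y(s)$. Now apply (I1) and (I2).
\end{proof}

\begin{prop}\label{compare}
Any two regions $X$ and $Y$ satisfy
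\[
\limsup_{t\to\infty}\frac{\nu_X(t)}{\vol(X)t^n}\le\liminf_{s\to\infty}\frac{\nu_Y(s)}{\vol(Y)s^n},
\]
and the left hand side is finite.
\end{prop}

\begin{proof}
Fix $1<a<2$ and put $b=a^{2+4n/p}$. By Lemma \ref{cubes}(i), we can fix $r>0$ and disjoint $r$-cubes $P_1,\dots,P_\ell\subset Y$ with $\ell\ge a^{-n-1}\vol(Y)r^{-n}$. Let $K$ be the constant of Lemma \ref{cubes} for $X$, and fix $s>bK/r$. Given $t>0$, define $h>0$ and $\rho=h/r$ by
\begin{equation}\label{scale}
\rho=\frac{s/b-K/r}{t},\qquad\text{so that}\qquad b\rho\Big(t+\frac Kh\Big)=s.
\end{equation}
For large $t$ the number $h$ is small, so Lemma \ref{cubes}(ii) supplies cubes $Q_1,\dots,Q_m$ and functions $\phi_1,\dots,\phi_m$ for $X$.

\emph{Cutting.} Multiplication by $\phi_i$ is a bounded linear map from $W^{1,p}_0(X)$ to $W^{1,p}_0(Q_i)$, and $\sum_i\|\phi_iu\|^p=\|u\|^p$. Minkowski's inequality in $L^p(X\times\{1,\dots,m\})$, applied to $\grad(\phi_iu)=\phi_i\grad u+u\grad\phi_i$, gives
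\[
\Big(\sum_i\|\grad(\phi_iu)\|^p\Big)^{1/p}\le\|\grad u\|+\frac Kh\|u\|.
\]
Therefore
\begin{equation}\label{cut}
\sum_i\|\grad(\phi_iu)\|^p<\Big(t+\frac Kh\Big)^p\sum_i\|\phi_iu\|^p\qquad\text{for all }u\in S_X(t).
\end{equation}

\emph{Packing.} Split $\{1,\dots,m\}$ into $q=\lceil m/\ell\rceil$ batches $I_1,\dots,I_q$ of size at most $\ell$. Assign to each $i$ a cube $P(i)\in\{P_1,\dots,P_\ell\}$, using distinct cubes within each batch. Composing the two charts with a similarity of ratio $\rho$ gives a diffeomorphism $F_i\colon P(i)\to Q_i$ with
\[
a^{-2}\rho|v|\le|dF_i(v)|\le a^2\rho|v|.
\]
If $w\in W^{1,p}_0(Q_i)$, then $w\circ F_i\in W^{1,p}_0(P(i))\subset W^{1,p}_0(Y)$, and a change of variables shows that
\begin{equation}\label{move}
\|\grad(w\circ F_i)\|^p\le(a^2\rho)^pa^{2n}\rho^{-n}\|\grad w\|^p,\qquad
\|w\|^p\le a^{2n}\rho^n\|w\circ F_i\|^p.
\end{equation}
Define bounded linear maps $T_j\colon W^{1,p}_0(X)\to W^{1,p}_0(Y)$ by
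\[
T_ju=\sum_{i\in I_j}(\phi_iu)\circ F_i.
\]
The terms of each sum live on disjoint cubes. So for $u\in S_X(t)$, the relations \eqref{scale}--\eqref{move} give
\begin{align*}
\sum_j\|\grad T_ju\|^p&\le(a^2\rho)^pa^{2n}\rho^{-n}\sum_i\|\grad(\phi_iu)\|^p\\
&<(a^2\rho)^pa^{4n}\Big(t+\frac Kh\Big)^p\sum_j\|T_ju\|^p=s^p\sum_j\|T_ju\|^p.
\end{align*}

\emph{Counting.} Lemma \ref{pigeon} and the bounds on $m$ and $\ell$ now yield
\[
\nu_X(t)\le\Big(\frac m\ell+1\Big)\nu_Y(s)\le\Big(a^{3n+2}\frac{\vol(X)}{\vol(Y)}\rho^{-n}+1\Big)\nu_Y(s).
\]
The number $\nu_Y(s)$ is finite by Lemma \ref{basic}(i). Substituting the value of $\rho$ and letting $t\to\infty$, we obtain
\[
\limsup_{t\to\infty}\frac{\nu_X(t)}{\vol(X)t^n}\le a^{3n+2}b^n\,\frac{\nu_Y(s)}{\vol(Y)(s-bK/r)^n}<\infty.
\]
Here $b$, $K$ and $r$ do not depend on $s$. Take the $\liminf$ as $s\to\infty$, and then let $a\to1$, so that $b\to1$ as well.
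\end{proof}

\section{The Weyl Law for the Variational Spectrum}

Theorem A is the case of the next result in which $X$ is a closed manifold.

\begin{theorem}\label{weyl}
There is a constant $c=c(n,p)\in(0,\infty)$ such that every region $X$ satisfies $N_X(\lambda)\sim c\vol(X)\lambda^{n/p}$ as $\lambda\to\infty$.
\end{theorem}

\begin{proof}
Proposition \ref{compare} with $Y=X$ shows that $\nu_X(t)/(\vol(X)t^n)$ has a finite limit $c_X$. For general $X$ and $Y$ it then says that $c_X\le c_Y$. By symmetry, $c_X$ has the same value $c$ for all regions, and $c>0$ by Lemma \ref{basic}(ii). By \eqref{count}, every limit point of $N_X(t^p)/(\vol(X)t^n)$ as $t\to\infty$ lies in $[\theta^nc,c]$. Letting $\theta\to1$ completes the proof.
\end{proof}

\section{The Weyl Law for the Genus Eigenvalues}

The proof of Theorem \ref{weyl} used nothing about the index beyond (I1)--(I3). To obtain Theorem B we only have to check these properties for the genus.

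\begin{proof}[Proof of Theorem B]
The genus $\gamma(A)$ of a symmetric set $A$ is the least $d\ge0$ for which there is an odd continuous map $A\to\R^d\setminus\{0\}$, or $\infty$ if there is none. Property (I1) follows by composing maps, and (I3) is the Borsuk-Ulam theorem. For (I2), take odd continuous maps $A_i\to\R^{d_i}\setminus\{0\}$, extend them to maps $A\to\R^{d_i}$ by Tietze's theorem, and pass to their odd parts $g_i$. Then $(g_1,g_2)$ is odd, continuous and nowhere zero on $A$.

The eigenvalues $\lambda_k'$ are defined by \eqref{minmax} with $\gamma$ in place of $\ind$, usually with the extra requirement that $A$ be compact. Imposing this requirement is the same as using
\[
\gamma_c(A)=\sup\{\gamma(A'):\,A'\subset A\text{ compact and symmetric}\}
\]
in place of $\gamma$. The function $\gamma_c$ inherits (I1)--(I3), because continuous images of compact sets, closed subsets of compact sets, and finite-dimensional spheres are compact. So under either convention the proof of Theorem \ref{weyl} applies unchanged.
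\end{proof}

\begin{rem}
The argument does not compute $c$ or $c'$, and it does not decide whether they are equal. The Neumann Weyl law for Lipschitz domains, an intermediate step in \cite{M}, is neither used nor reproved here.
\end{rem}

\end{document}
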